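\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\M}{\mathfrak M}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{teon}{Theorem}
\renewcommand*{\theteon}{\Alph{teon}}
\newtheorem*{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\title[The equivariant implicit function theorem at degenerate orbits]{On the equivariant implicit function theorem at degenerate critical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47J07, 58C15, 58D19, 58E05, 58E09}

\begin{document}

\begin{abstract}
We extend the equivariant implicit function theorem of Bettiol, Piccione and Siciliano to degenerate critical orbits. Nondegeneracy is replaced with a homological condition, and the Lie group is only required to act continuously. We also give a version for $\mathcal C^1$ functionals, which need not have a second variation. For analytic reduced functions, the homological condition is shown to be the exact criterion for persistence.
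\end{abstract}
\maketitle

\section{Introduction}

Solutions of a variational problem with symmetries come in orbits, and one would like to know which orbits survive a perturbation that keeps the symmetries. For linear actions, this question was studied by Dancer \cite{Dan}. Bettiol, Piccione and Siciliano \cite{BPS1} treated nonlinear actions that are differentiable only on a dense set, and in \cite{BPS2} they allowed the group to vary with the parameter. Their theorems concern \emph{nondegenerate} orbits, at which the kernel of the second variation is the tangent space to the orbit. This paper goes further in two ways:
\begin{itemize}
\item[(1)] the orbit may be degenerate, with arbitrary excess nullity;
\item[(2)] no orbit is assumed to be differentiable, not even the one being perturbed.
\end{itemize}

Some hypothesis must take the place of nondegeneracy, as $x^3+\lambda x$ shows. We call a point \emph{essential} for a function if the strict sublevel set has nontrivial local homology there (Definition~\ref{def:ess}). Local minima are essential, and at an isolated critical point in finite dimensions this is the usual nonvanishing of the critical groups. We impose this condition on the \emph{reduced function}, which the Lyapunov--Schmidt procedure defines on the kernel of the second variation. Our main result is the following; the functional analytic terms are explained in Section~\ref{sec:main}.

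\begin{teon}\label{thm:A}
Let $\M$ and $\Lambda$ be Banach manifolds, and let $f\colon\M\times\Lambda\to\R$ be of class $\mathcal C^{k+1}$, $k\ge1$. Assume that each $f_\lambda=f(\cdot,\lambda)$ is invariant under a continuous action of a finite-dimensional Lie group $G$. Let $x_0$ be a critical point of $f_{\lambda_0}$ whose second variation is represented by a Fredholm operator $L$, as in Axioms \textup{(H2)} and \textup{(H3)}. Assume that either
\begin{itemize}
\item[(a)] $x_0$ has finite Morse index and the gradient-like map is flat, or
\item[(b)] the gradient-like map is equivariant, the Morse index being arbitrary.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item Suppose that the critical set of $f_{\lambda_0}$ coincides with $G\cdot x_0$ near $x_0$, and that $0$ is essential for the reduced function. Then, for every neighborhood $V$ of $x_0$ and all $\lambda$ close enough to $\lambda_0$, there is $x_\lambda\in V$ whose whole orbit is critical for $f_\lambda$.
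\item Suppose that $G\cdot x_0$ is critical for $f_{\lambda_0}$ and that $\dim\ker L\le\dim G/G_{x_0}$. Then the hypotheses of \textup{(1)} hold, and $\lambda\mapsto x_\lambda$ can be chosen of class $\mathcal C^k$, with $x_{\lambda_0}=x_0$. For $(x,\lambda)$ near $(x_0,\lambda_0)$, the point $x$ is critical for $f_\lambda$ if and only if $x\in G\cdot x_\lambda$.
\end{enumerate}
\end{teon}

Flatness means that the pairing used to define the gradient is constant in some chart. Hypothesis (b) consists of Axioms (E1) and (E2) of \cite{BPS1}. The main theorem of that paper, \cite[Thm~3.2]{BPS1}, is contained in the special case (2)(b), and its differentiability Axioms (B) and (F) turn out to be unnecessary; see Remark~\ref{rem:BPS}. Problems of finite coindex are handled by changing the sign of $f$.

Part (1) rests on a result in which the second variation does not appear at all.

\begin{teon}\label{thm:B}
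Let a finite-dimensional Lie group $G$ act continuously on a Banach manifold $\M$, and let $f_\lambda$ be $G$-invariant functionals of class $\mathcal C^1$. Assume that, on a closed ball around $x_0$ in some chart, they satisfy the Palais--Smale condition, and that $f_\lambda\to f_{\lambda_0}$ and $\dd f_\lambda\to\dd f_{\lambda_0}$ uniformly as $\lambda\to\lambda_0$. Suppose that the critical set of $f_{\lambda_0}$ coincides with $G\cdot x_0$ near $x_0$, and that $x_0$ is essential for $f_{\lambda_0}$. Then every neighborhood of $x_0$ meets an orbit of essential critical points of $f_\lambda$, for all $\lambda$ close enough to $\lambda_0$.
\end{teon}

The orbit must be isolated in these statements, as the family $f_\lambda(x)=\lambda x$ shows for trivial $G$. Our last result shows that the homological condition cannot be weakened, and that hypotheses (a) and (b) cannot both be omitted.

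\begin{teon}\label{thm:C}
Let $\psi$ be a real analytic germ at $0\in\R^n$, $n\ge0$, with an isolated critical point at $0$ and with vanishing value and Hessian there. Let $Q(z)=|z_+|^2-|z_-|^2$ on $H\times H$. Assume that either
\begin{itemize}
\item[(i)] $0$ is not essential for $\psi$, and $H=\R^3$, or
\item[(ii)] $H=\ell^2$.
\end{itemize}
Then there is a free continuous action of $\R$, on an open neighborhood of the origin in $\R^n\times H^2\times\R^2$, that preserves all the functions
\begin{equation}\label{eq:counter}
f_\lambda(\xi,z,v,y)=\psi(\xi)+Q(z)+(2+\tanh y)\,v^2+\lambda v .
\end{equation}
The critical set of $f_0$ is the orbit of the origin, its reduced function is $(\xi,y)\mapsto\psi(\xi)$, and $f_\lambda$ has no critical points for $\lambda\ne0$.
\end{teon}

Thus, for such a germ $\psi$, isolated critical orbits persist in all problems of type (a) with reduced function $(\xi,y)\mapsto\psi(\xi)$ \emph{if and only if} $0$ is essential for $\psi$. We do not prove the necessity for non-analytic germs. Case (ii) with $n=0$ shows that, when both the index and the coindex are infinite, continuity of the action is not enough even for a nondegenerate orbit.

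Let us compare this with what is classical. For trivial $G$, Theorem~\ref{thm:B} is a form of the stability of critical groups, which goes back to Gromoll and Meyer \cite{GM}; see \cite{Cha,MW}. That theory also applies to compact isolated critical sets. It says nothing about noncompact orbits, along which the perturbed functional may be monotone. For differentiable actions, one restricts to a slice, whose critical points are true critical points by Noether's identity. The purpose of Axioms (B) and (F) in \cite{BPS1} is to save this identity. For continuous actions it is lost, and a critical point on a slice need not be critical, as happens in \eqref{eq:counter}.

We close with a word on the proof. In \cite[Prop~3.4]{BPS1}, a degree argument shows that each nearby orbit meets a slice. We use a version of that argument for cycles, namely the fixed point transfer of Dold \cite{Dold}. It moves a relative cycle back to a topological slice without raising its level. A minimax procedure can then be run in a small ball, although the orbit leaves that ball.

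\section{A persistence theorem for functionals of class $\mathcal C^1$}\label{sec:C1}

Manifolds are Hausdorff, Lie groups are second countable, and homology is singular with integer coefficients. When a function $F$ is understood, we write $V^c=\{x\in V:F(x)<c\}$.

\begin{defin}\label{def:ess}
Let $F$ be continuous and $F(x)=c$. The point $x$ is \emph{inessential} for $F$ if every neighborhood $U$ of $x$ contains a neighborhood $W$ of $x$ such that the map $H_*(W,W^c)\to H_*(U,U^c)$ vanishes. Otherwise, $x$ is \emph{essential}.
\end{defin}

This notion is invariant under local homeomorphisms that preserve $F$. A local minimum, strict or not, is essential, as one sees in degree $0$. If $F$ is $\mathcal C^1$ and $\dd F(x)v<0$, a short translation along $v$ moves a small $W$ into $U^c$ without increasing $F$. Hence \emph{essential points are critical}.

\begin{lem}\label{lem:susp}
Let $\varphi$ be continuous near $0\in\R^n$, and let $F(y,u,w)=\varphi(y)+|u|^2-|w|^2$, with $u\in\R^l$ and $w\in\R^m$. Then $0$ is essential for $F$ if and only if $0$ is essential for $\varphi$.
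\end{lem}

\begin{proof}
Assume $\varphi(0)=0$. Shrinking $u$ to $0$ does not increase $F$, so we may take $l=0$. The sets $W\times D$, where $D$ is a closed ball of radius $r$ and $\varphi<r^2$ on $W$, form a basis of neighborhoods of $0$. We have
\[(W\times D)^0\subset(W^0\times D)\cup\big(W\times(D\setminus0)\big).\]
The maps $w\mapsto\min\{\kappa,r/|w|\}\,w$, $\kappa\ge1$, preserve both sets. For large $\kappa$, they move any given compact subset of the second set into the first. So this inclusion is a homology isomorphism, and $H_j\big(W\times D,(W\times D)^0\big)\cong H_{j-m}(W,W^0)$ by the K\"unneth formula. These isomorphisms commute with inclusions of neighborhoods.
\end{proof}

Let $X$ be a Banach space, $\mathcal U\subset X$ an open ball centered at $0$, and $\Lambda$ a topological space. Let $F_\lambda\in\mathcal C^1(\mathcal U)$ for $\lambda\in\Lambda$, and let $B\subset\R^d$ be a closed ball centered at $0$. We consider the following conditions.
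\begin{itemize}
\item[(P1)] $F_\lambda\to F_{\lambda_0}$ and $\dd F_\lambda\to\dd F_{\lambda_0}$ uniformly as $\lambda\to\lambda_0$. Each $F_\lambda$ satisfies the Palais--Smale condition on the closed subsets of $X$ contained in $\mathcal U$.
\item[(P2)] There is a continuous map $\chi$ with values in $\mathcal U$, defined near $B\times\{0\}\times\{\lambda_0\}$ in $B\times X\times\Lambda$, such that $\chi(0,0,\lambda_0)=0$ and $F_\lambda(\chi(t,x,\lambda))\le F_\lambda(x)$. Moreover, $F_\lambda\le F_\lambda(x)$ on the segment from $x$ to $\chi(0,x,\lambda)$.
\item[(P3)] The map $b(t)=\chi(t,0,\lambda_0)$ is injective, and $b(B)$ contains all critical points of $F_{\lambda_0}$ near $0$.
\item[(P4)] $0$ is essential for $F_{\lambda_0}$.
\end{itemize}
Note that (P3) remains true if $B$ is replaced with a smaller ball. We allow inequalities in (P2) because finite-dimensional reduction does not preserve exact symmetry.

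\begin{teo}\label{thm:core}
Assume \textup{(P1)--(P4)}. Then every neighborhood of $0$ contains an essential critical point of $F_\lambda$, for all $\lambda$ close enough to $\lambda_0$.
\end{teo}

The proof uses two homological lemmas from Appendix~\ref{app} and the quantitative deformation lemma \cite[Lemma~2.3]{Wil}, in the following form. Let $F$ be $\mathcal C^1$ on an open set containing the closed $2\delta$-neighborhood $T_{2\delta}$ of a set $T$, and assume that $\|\dd F\|\ge8\varepsilon/\delta$ on $T_{2\delta}\cap\{|F-c|\le2\varepsilon\}$. Then there is a deformation, starting at the identity, that moves points by at most $\delta$, does not increase $F$, and takes $T\cap\{F\le c+\varepsilon\}$ into $\{F\le c-\varepsilon\}$.

\begin{proof}
Write $F=F_{\lambda_0}$, assume $F(0)=0$, and let $N_s$ be the open ball of radius $s$ about $0$.

\emph{Step 1: choice of neighborhoods.} Choose $U=N_{2R}$, with closure in $\mathcal U$, so that the critical points of $F$ in $U$ lie in $b(B)$, and so that
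\begin{equation}\label{eq:ess}
H_*\big(W,W\cap\{F<0\}\big)\longrightarrow H_*\big(U,U\cap\{F<0\}\big)
\end{equation}
is nonzero for every neighborhood $W\subset U$ of $0$. By Tietze's theorem, there is a continuous $\rho\colon X\to\R^d$ with $\rho(b(t))=t$. Choose a closed ball $B_a\subset B$ of radius $a$ with $b(B_a)\subset N_R$. Since $B_a$ is compact, there is $r<R/3$, as small as we wish, such that
\begin{equation}\label{eq:close}
\chi(t,x,\lambda)\in N_R,\qquad|\rho(\chi(t,x,\lambda))-t|<a/2
\end{equation}
for $t\in B_a$, $x\in N_{3r}$ and $\lambda$ near $\lambda_0$.

The closed set $\Gamma=(\overline N_R\cap\rho^{-1}(0))\setminus N_r$ contains no critical point of $F$. By the Palais--Smale condition, there are $\delta\in(0,r)$ and $\mu>0$ such that $\|\dd F\|\ge2\mu$ wherever $\dist(\cdot,\Gamma)\le3\delta$ and $|F|\le1$. Set $T=\{\dist(\cdot,\Gamma)<\delta\}$ and $\varepsilon_0=\min\{1/4,\mu\delta/8\}$. By (P1), the deformation lemma applies to $F_\lambda$ for all $\lambda$ near $\lambda_0$. It gives a deformation $\eta$, moving points by at most $\delta$ and not increasing $F_\lambda$, that takes $T\cap\{F_\lambda\le\varepsilon_0\}$ into $\{F_\lambda\le-\varepsilon_0\}$.

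\emph{Step 2: a homology class.} Choose an open neighborhood $W\subset N_r$ of $0$ on which $F<\varepsilon_0/2$, and a class, of degree $j$ say, that is not killed by \eqref{eq:ess}. Chains have compact support, so this class comes from $H_j(W,W\cap\{F<-2\beta\})$ for some $\beta\in(0,\varepsilon_0/2)$. From now on, fix $\lambda$ as in Step~1 with $|F_\lambda-F|<\beta$, and let superscripts refer to $F_\lambda$. The set $A=U^{-\beta}$ satisfies
\[U\cap\{F<-2\beta\}\subset A\subset\{F<0\},\]
so our class defines a nonzero element $\alpha\in H_j(U,A)$.

We say that an open set $V\subset U$ \emph{carries} $\alpha$ if $\alpha$ is in the image of $H_j(V,V\cap A)$. For instance, $N_{2r}^{\varepsilon_0}\supset W$ carries $\alpha$. By excision, $V$ carries $\alpha$ whenever $V\cup A$ does. If $V$ carries $\alpha$ and is deformed into an open set $V'$, within $U$ and without increasing $F_\lambda$, then $V'$ carries $\alpha$.

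\emph{Step 3: if $c\le\varepsilon_0$ and $N_{3r}^c$ carries $\alpha$, then $N_{2r}^c$ carries $\alpha$.} Put $P=N_{3r}^c$ and $P'=P\cap A$. By (P2) and \eqref{eq:close}, we have a map of pairs
\[\chi_\lambda=\chi(\cdot,\cdot,\lambda)\colon(B_a\times P,B_a\times P')\longrightarrow(U,A).\]
It is homotopic to the projection onto $(P,P')$: first shrink $t$ to $0$, then move along the segment in (P2). The open set $O=\chi_\lambda^{-1}(N_r\cup T)$ contains the zero set of $\rho\circ\chi_\lambda$. By \eqref{eq:close} and Lemma~\ref{lem:transfer}, every class in $H_j(P,P')$ is the projection of a class in $H_j(O,O\cap(B_a\times P'))$. Hence $\alpha$ is the image of such a class under $\chi_\lambda$. As $\chi_\lambda$ does not increase $F_\lambda$, the set $(N_r\cup T)^c$ carries $\alpha$. Finally, $\eta$ deforms this set into $N_{2r}^c\cup A$, which proves the claim.

\emph{Step 4: minimax.} Define
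\[c=\inf\{c':N_{2r}^{c'}\text{ carries }\alpha\}.\]
Then $-\beta\le c\le\varepsilon_0$, because $\alpha\ne0$. Let $C$ be the compact set of critical points of $F_\lambda$ at level $c$ in $\overline N_{5r/2}$. We claim that $C$ contains an essential point.

Suppose it does not. By Lemma~\ref{lem:wilder}, there is an open set $O_1$, with $C\subset O_1\subset N_{3r}$, such that
\begin{equation}\label{eq:zero}
H_j(O_1,O_1^c)\longrightarrow H_j(N_{3r},N_{3r}^c)\quad\text{vanishes.}
\end{equation}
Take $\delta'<r/4$ such that $O_1$ contains the $4\delta'$-neighborhood of $C$, and let $T'$ be the set of $x\in N_{2r}$ with $\dist(x,C)\ge3\delta'$. There are no critical points at level $c$ in $T'_{2\delta'}$. By the Palais--Smale condition, the deformation lemma applies to $T'$ for some $\varepsilon>0$, and it deforms $N_{2r}^{c+\varepsilon}$ into $O_1\cup N_{3r}^c$. This set therefore carries $\alpha$.

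Let $A'=N_{3r}\cap A\subset N_{3r}^c$. We have shown that $\alpha$ is the image of a class $\alpha'\in H_j(N_{3r},A')$ that comes from $H_j(O_1\cup N_{3r}^c,A')$. By excision and \eqref{eq:zero}, $\alpha'$ vanishes in $H_j(N_{3r},N_{3r}^c)$. The exact sequence of the triple $(N_{3r},N_{3r}^c,A')$ shows that $N_{3r}^c$ carries $\alpha$. By compactness of supports, so does $N_{3r}^{c'}$ for some $c'<c$. By Step~3, $N_{2r}^{c'}$ carries $\alpha$, contradicting the definition of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By the Palais--Smale condition, the critical set of $f_{\lambda_0}$ is locally compact near $x_0$. Hence the orbit $G\cdot x_0$ is locally compact. A transitive continuous action of a Lie group on a locally compact Hausdorff space has open orbit maps \cite[Ch.~II, Thm~3.2]{Hel}, so $G/G_{x_0}\to G\cdot x_0$ is a homeomorphism. Let $t\mapsto g_t$ be a local section of $G\to G/G_{x_0}$, parametrized by a small ball $B$, with $g_0=1$. Then $\chi(t,x,\lambda)=g_t\cdot x$ satisfies (P2) and (P3) in the given chart. Theorem~\ref{thm:core} gives an essential point of $f_\lambda$, and all points of its orbit are essential because $G$ acts by homeomorphisms.
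\end{proof}

\section{The $G$-equivariant implicit function theorem at degenerate orbits}\label{sec:main}

We now give the precise form of Theorem~\ref{thm:A}. The first three axioms retain a part of the setup of \cite[\S3]{BPS1}.

\begin{axiom}[H1]
$\M$ and $\Lambda$ are Banach manifolds, $f\colon\M\times\Lambda\to\R$ is of class $\mathcal C^{k+1}$ with $k\ge1$, and $\partial_1f(x_0,\lambda_0)=0$.
\end{axiom}

\begin{axiom}[H2]
There are a $\mathcal C^k$ Banach bundle $\mathcal E\to\M$, an injective $\mathcal C^k$ morphism $\mathfrak j\colon\mathcal E\to T\M^*$, and a $\mathcal C^k$ gradient-like map $\delta f\colon\M\times\Lambda\to\mathcal E$, with $\mathfrak j\circ\delta f=\partial_1f$.
\end{axiom}

\begin{axiom}[H3]
The vertical derivative $L\colon T_{x_0}\M\to\mathcal E_{x_0}$ of $\delta f(\cdot,\lambda_0)$ at $x_0$ is Fredholm of index $0$, and $\mathfrak j(\mathcal E_{x_0})$ separates the points of $K=\ker L$.
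\end{axiom}

The symmetries enter only through the next axiom, in which $B\subset\R^d$ is a closed ball centered at $0$. It covers local actions and groups that vary with $\lambda$, by taking $\chi(t,x,\lambda)=g_{t,\lambda}\cdot x$.

\begin{axiom}[H4]
There are open neighborhoods $\mathcal O$ of $x_0$ and $\Lambda_0$ of $\lambda_0$, and a continuous map $\chi\colon B\times\mathcal O\times\Lambda_0\to\M$, such that $\chi(0,x,\lambda)=x$ and $f_\lambda(\chi(t,x,\lambda))=f_\lambda(x)$. Each $\chi(t,\cdot,\lambda)$ is a homeomorphism onto an open set. The map $b(t)=\chi(t,x_0,\lambda_0)$ is injective, and its values are critical points of $f_{\lambda_0}$.
\end{axiom}

We will assume one of two alternatives.
\begin{itemize}
\item[(I)] The Hessian of $f_{\lambda_0}$ at $x_0$ has finite index, and $\delta f$ is \emph{flat}: in some chart and trivialization around $x_0$, the map $\mathfrak j_x$ does not depend on $x$.
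\item[(II)] In a trivialization, $\|\delta f(\chi(t,x,\lambda),\lambda)\|\le C\|\delta f(x,\lambda)\|$ for some constant $C$ and all $(t,x,\lambda)$ near $(0,x_0,\lambda_0)$.
\end{itemize}
Flatness holds on Hilbert manifolds, with $\mathcal E=T\M^*$. It also holds whenever $\delta f$ is an Euler--Lagrange operator, written in a chart with respect to a fixed $L^2$-pairing.

\subsection{The reduced function}
Work in a chart modeled on $X$, with $x_0=0$, and in a trivialization with fiber $E$. In case (I), use the flat ones. The operator $\mathfrak j_0L$ is the Hessian, so it is symmetric. Hence the map $E\to K^*$, $e\mapsto\mathfrak j_0(e)|_K$, vanishes on $\im L$. It is onto by (H3), so its kernel equals $\im L$, by counting dimensions. Choose a complement $Y$ of $\im L$, and let $S\subset X$ be the subspace annihilated by $\mathfrak j_0(Y)$. Then $X=K\oplus S$, and $L|_S\colon S\to\im L$ is an isomorphism. Let $\pi\colon X\to K$ and $\Pi\colon E\to\im L$ be the projections.

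By the implicit function theorem, the solutions of $\Pi\,\delta f(x,\lambda)=0$ near $(0,\lambda_0)$ are the points $x=p(y,\lambda)$, where $y\in K$, $p$ is of class $\mathcal C^k$, and $\pi p(y,\lambda)=y$. The derivative $\partial_yp(0,\lambda_0)$ is the inclusion of $K$. Set
\[\varphi_\lambda(y)=f_\lambda(p(y,\lambda)).\]
We call $\varphi_{\lambda_0}$ the \emph{reduced function}. It suffices that the hypotheses below hold for one choice of the above data.

Fix an inner product on $K$, and identify $Y\cong K^*\cong K$. Then $\nu(y,\lambda)=\delta f(p(y,\lambda),\lambda)$ is a $\mathcal C^k$ vector field on $K$, and $\partial_y\nu(0,\lambda_0)=L|_K=0$. The chain rule gives
\begin{equation}\label{eq:grad}
\nabla\varphi_\lambda(y)=\Theta(y,\lambda)\,\nu(y,\lambda),\qquad\Theta(0,\lambda_0)=\mathrm{Id},
\end{equation}
with $\Theta$ a continuous family of endomorphisms of $K$. So, near $(0,\lambda_0)$, the critical points of $f_\lambda$ are exactly the points $p(y,\lambda)$ with $\nabla\varphi_\lambda(y)=0$. We shrink $B$ so that $b(t)=p(\pi b(t),\lambda_0)$ for all $t$. In particular, $\pi b$ is injective.

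\begin{teo}\label{thm:main}
Assume \textup{(H1)--(H4)}, and either \textup{(I)} or \textup{(II)}.
\begin{enumerate}
\item Suppose that $b(B)$ contains all critical points of $f_{\lambda_0}$ near $x_0$, and that $0$ is essential for $\varphi_{\lambda_0}$. Then every neighborhood of $x_0$ contains a critical point $x_\lambda$ of $f_\lambda$, for all $\lambda$ close enough to $\lambda_0$. In case \textup{(I)}, $x_\lambda$ can be chosen essential for $f_\lambda$.
\item Suppose that $d=\dim K$. Then the hypotheses of \textup{(1)} hold, and one can take $x_\lambda=p(0,\lambda)$. There are $a>0$ and a neighborhood $V$ of $x_0$ such that, for $\lambda$ near $\lambda_0$, the set $\{\chi(t,x_\lambda,\lambda):|t|\le a\}$ consists of critical points of $f_\lambda$ and contains all those in $V$.
\end{enumerate}
\end{teo}

\begin{proof}
All estimates below are for arguments near $(0,0,\lambda_0)$, and we shrink $B$ when needed. To prove (1), we construct a finite-dimensional problem to which Theorem~\ref{thm:core} applies. Condition (P1) will be automatic, since the functions involved are jointly $\mathcal C^1$.

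\emph{Part (1), case (I).} Let $q$ be the restriction of the Hessian to $S$. It is a symmetric bilinear form with trivial kernel. Let $S_-$ be a maximal negative definite subspace, and let $S_+$ be its $q$-orthogonal complement in $S$. Then $\dim S_-<\infty$ and $S=S_-\oplus S_+$, and $q$ is positive definite on $S_+$. With $Js=s_+-s_-$, the formula $(s,s')=q(Js,s')$ defines a continuous, possibly incomplete, inner product on $S$. We write $|s|^2=(s,s)$.

If a bounded operator $R$ on $S$ is symmetric for this inner product, then
\begin{equation}\label{eq:reid}
|(Rs,s)|\le\|R\|\,|s|^2,
\end{equation}
where $\|R\|$ is the operator norm on the Banach space $S$. This is the classical inequality of Krein, Reid and Lax \cite{Reid,Lax}. To prove it, iterate the Cauchy--Schwarz inequality to get $|(Rs,s)|\le(R^{2^n}s,s)^{2^{-n}}(s,s)^{1-2^{-n}}$, and let $n\to\infty$.

Let $T(x,\lambda)=(L|_S)^{-1}\Pi\,\partial_1\delta f(x,\lambda)|_S$. Since $\mathfrak j$ is constant and $\mathfrak j(Y)$ annihilates $S$, we have
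\[\dd f_\lambda(p(y,\lambda))|_S=0,\qquad\dd^2f_\lambda(x)(s,s')=q(T(x,\lambda)s,s')\quad(s,s'\in S).\]
So $R=J(T-\mathrm{Id})$ is symmetric for $(\cdot,\cdot)$, and $\|R\|\le1/2$ near $(0,\lambda_0)$. Taylor's formula and \eqref{eq:reid} give
\begin{equation}\label{eq:split}
\big|f_\lambda(p(y,\lambda)+s)-\varphi_\lambda(y)-\tfrac12q(s,s)\big|\le\tfrac14|s|^2.
\end{equation}
On $K\times S_-$, consider $F_\lambda(y,u)=\varphi_\lambda(y)-|u|^2$, and define the continuous maps
\[i_\lambda(y,u)=p(y,\lambda)+2u,\qquad r_\lambda\big(p(y,\lambda)+s\big)=(y,s_-).\]
By \eqref{eq:split}, $f_\lambda\circ i_\lambda\le F_\lambda$ and $F_\lambda\circ r_\lambda\le f_\lambda$. Also, $r_\lambda i_\lambda(y,u)=(y,2u)$, and $F_\lambda$ does not increase along the segment from $(y,u)$ to $(y,2u)$. Therefore
\[\widetilde\chi(t,\cdot,\lambda)=r_\lambda\circ\chi(t,\cdot,\lambda)\circ i_\lambda\]
satisfies (P2). It satisfies (P3), because $\widetilde\chi(t,0,\lambda_0)=(\pi b(t),0)$. Condition (P4) follows from Lemma~\ref{lem:susp}.

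Theorem~\ref{thm:core} gives an essential critical point of $F_\lambda$ near $0$, necessarily of the form $(y,0)$. Let $x_\lambda=p(y,\lambda)$ and $c=f_\lambda(x_\lambda)=F_\lambda(y,0)$. For a neighborhood $U$ of $(y,0)$ and a much smaller one $W$, the map $H_*(W,W^c)\to H_*(U,U^c)$ equals $(r_\lambda i_\lambda)_*$. If $x_\lambda$ were inessential for $f_\lambda$, this map would vanish for small $W$. Hence $x_\lambda$ is essential.

\emph{Part (1), case (II).} Let $x=p(y,\lambda)+s$ with $s\in S$. Since $\Pi\,\delta f$ vanishes at $p(y,\lambda)$ and its derivative along $S$ is close to $L|_S$, the norm $\|s\|$ is bounded by a constant times $\|\delta f(x,\lambda)\|$. As $\delta f$ is locally Lipschitz, the same bound holds for $\|\delta f\|$ on the segment from $p(y,\lambda)$ to $x$. Integrating $\dd f_\lambda=\mathfrak j\,\delta f$ over that segment, we get
\[|f_\lambda(x)-\varphi_\lambda(\pi x)|\le C_1\|\delta f(x,\lambda)\|^2.\]
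Apply this to $x=\chi(t,p(y,\lambda),\lambda)$. By (II) and the invariance of $f_\lambda$, there is $C_2>0$ such that
\begin{equation}\label{eq:loss}
\varphi_\lambda\big(\pi\chi(t,p(y,\lambda),\lambda)\big)\le\varphi_\lambda(y)+C_2|\nu(y,\lambda)|^2.
\end{equation}

We compensate for the error term with one step of gradient descent. Let $\kappa=8C_2$ and $y_\tau=y-\tau\kappa\,\nu(y,\lambda)$, for $\tau\in[0,1]$. Close enough to $(0,\lambda_0)$ we have $\|\partial_y\nu\|\le1/(4\kappa)$ and $\|\Theta-\mathrm{Id}\|\le1/5$. Hence $|\nu(y_\tau,\lambda)-\nu(y,\lambda)|\le\frac14|\nu(y,\lambda)|$, and \eqref{eq:grad} gives $\langle\nabla\varphi_\lambda(y_\tau),\nu(y,\lambda)\rangle\ge\frac12|\nu(y,\lambda)|^2$. It follows that
\[\varphi_\lambda(y_\tau)\le\varphi_\lambda(y)-4\tau C_2|\nu(y,\lambda)|^2,\qquad|\nu(y_1,\lambda)|\le2|\nu(y,\lambda)|.\]
Together with \eqref{eq:loss} at $y_1$, this shows that
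\[\widetilde\chi(t,y,\lambda)=\pi\chi\big(t,p(y_1,\lambda),\lambda\big)\]
satisfies (P2) for $F_\lambda=\varphi_\lambda$. Since $\widetilde\chi(t,0,\lambda_0)=\pi b(t)$, it satisfies (P3), and (P4) is assumed. Theorem~\ref{thm:core} gives a critical point $y$ of $\varphi_\lambda$ near $0$, and we take $x_\lambda=p(y,\lambda)$.

\emph{Part (2).} By invariance of domain, $\pi b$ is a homeomorphism from the interior of $B$ onto a neighborhood of $0$ in $K$. Let $\rho$ be its inverse. This neighborhood consists of critical points of $\varphi_{\lambda_0}$. So $\varphi_{\lambda_0}$ is constant near $0$, and the hypotheses of (1) hold.

Fix a small $a>0$, and a small open neighborhood $V_1$ of $x_0$ such that $|\rho\pi\chi(t,x,\lambda)-t|<a/2$ for $t\in B_a$, $x\in V_1$ and $\lambda$ near $\lambda_0$. By Brouwer's theorem, $\pi\chi(B_a,x,\lambda)$ contains the neighborhood $D=\pi b(B_{a/2})$ of $0$.

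Call $x\in V_1$ \emph{good} if it is essential for $f_\lambda$ in case (I), or critical for $f_\lambda$ in case (II). If $x$ is good, the points of $\chi(B_a,x,\lambda)$ are essential in case (I), and critical in both cases. They therefore have the form $p(y,\lambda)$, so
\[p(D,\lambda)\subset\chi(B_a,x,\lambda).\]
By (1), a good point exists. Hence $p(0,\lambda)$ is good as well, and the inclusion holds for $x=p(0,\lambda)$. Every critical point in $V=V_1\cap\pi^{-1}(D)$ lies in $p(D,\lambda)$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Hypothesis (a) is (I). Hypothesis (b) means that the action lifts to a continuous action on $\mathcal E$, linear on the fibers, for which each $\delta f(\cdot,\lambda)$ is equivariant. Continuity of the lift at $(1,0_{x_0})$ bounds the norms of the fiber maps for $(g,x)$ near $(1,x_0)$, so (II) holds. Equivariance also makes the critical sets $G$-invariant.

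In (1), the critical set near $x_0$ is closed in a finite-dimensional manifold, so it is locally compact. We take $\chi(t,x,\lambda)=g_t\cdot x$ as in the proof of Theorem~\ref{thm:B}. In (2), we take $d=\dim K$ and a continuous family $g_t$, with $g_0=1$, that is injective in $G/G_{x_0}$. In both cases Theorem~\ref{thm:main} applies. The whole orbit of $x_\lambda$ is critical: in case (a) because $x_\lambda$ is essential, and in case (b) by equivariance.
\end{proof}

\begin{rem}\label{rem:BPS}
Assume the hypotheses of \cite[Thm~3.2]{BPS1}. Axiom (D3) there gives the separation property in (H3), and Axioms (E1) and (E2) give (b). The orbit map $g\mapsto g\cdot x_0$ has a derivative at $1$ with image $K$. This derivative vanishes on the Lie algebra of $G_{x_0}$, so $\dim K\le\dim G/G_{x_0}$. Thus Theorem~\ref{thm:A}(2) applies. Since the critical sets are invariant, its conclusion extends to the $G$-saturation of a neighborhood of $x_0$, which is the statement in \cite{BPS1}.
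\end{rem}

\begin{rem}
Without flatness, the index at $x_0$ does not control the shape of $f_{\lambda_0}$. On $L^2(0,1)$, the functional $\int_0^1\tau x(\tau)^2\,\dd\tau-\|x\|^4$ has the gradient-like map $\delta f(x)=x$, where $\mathfrak j_x$ is multiplication by $2\tau-4\|x\|^2$. Its Hessian at $0$ is positive definite, but $0$ is not a local minimum.
\end{rem}

\subsection{Applications to geometric variational problems}
As an illustration, nondegeneracy can be relaxed in the existence statements of \cite[Thms~B and~C]{BPS1}.

\begin{cor}
In the setting of those theorems, let $x_0$ be a harmonic map or a nonconstant closed pseudo-Riemannian geodesic. Let $G$ be, respectively, the isometry group of the target or the circle. Assume that all solutions near $x_0$ lie in $G\cdot x_0$, and that $0$ is essential for the reduced function. Then there is a solution near $x_0$ for every sufficiently close metric.
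\end{cor}

\begin{proof}
Axioms (H1)--(H3) are verified in \cite[\S\S4.1--4.2]{BPS1} without using nondegeneracy. The bundle $\mathcal E$ consists of vector fields along maps or curves. The group acts on it continuously, by differentials of isometries or by rotations of the parameter, and the Euler--Lagrange operator is equivariant. Apply Theorem~\ref{thm:A}(1), case (b).
\end{proof}

\section{Necessity of the hypotheses}\label{sec:sharp}

Let $g$ be a function defined near $0$, with $g(0)=0$. We say that $g$ is \emph{topologically regular} at $0$ if some open neighborhood of $0$ is homeomorphic to a product $Z\times(-\varepsilon,\varepsilon)$, in such a way that $g$ becomes the second coordinate. Theorem~\ref{thm:C} will follow from two results of this kind. The first is in the spirit of King's classification of isolated critical points \cite{King}; we give a direct proof.

\begin{prop}\label{prop:analytic}
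Let $\psi$ be real analytic near $0\in\R^n$, with $\psi(0)=0$ and an isolated, inessential critical point at $0$. Then $g=\psi(\xi)+|z_+|^2-|z_-|^2$, where $z_\pm\in\R^3$, is topologically regular at $0$.
\end{prop}

\begin{proof}
Since $0$ is inessential, $n\ge1$. So $g$ is defined near $0\in\R^N$, with $N=n+6\ge7$.

\emph{Conic structure.} By the curve selection lemma (see \cite[\S3]{Mil2}; it also holds for semianalytic sets), the following is true in a small punctured closed ball, with boundary $\Sigma$. The gradient of $g$ does not vanish, the set $\{g=0\}$ is transverse to the spheres about $0$, and $g\nabla g$ is never a negative multiple of the position vector $x$. A partition of unity then gives a smooth vector field $V$ on this punctured ball such that
\[\dd|x|(V)=|x|,\qquad g\,\dd g(V)>0\ \text{ where }g\ne0,\qquad\dd g(V)=g\ \text{ near }\{g=0\}.\]
Its flow gives coordinates $(\theta,r)\in\Sigma\times(0,1]$ in which $V=r\partial_r$.

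Put $g_1=g|_\Sigma$. Define $r'=g(\theta,r)/g_1(\theta)$ if $g_1(\theta)\ne0$, and $r'=r$ otherwise. Then $r'=r$ near $\{g=0\}$, so $r'$ is continuous. For each $\theta$, it is an increasing bijection of $(0,1]$, and it tends to $0$ uniformly with $r$ by Dini's theorem. So $(\theta,r')$ identifies the closed ball homeomorphically with the cone over $\Sigma$, and
\begin{equation}\label{eq:cone}
g=r'g_1(\theta).
\end{equation}

\emph{The two halves of $\Sigma$ are disks.} Let $A_\pm=\{\pm g_1\ge0\}$, with common boundary $\Sigma_0$. By Lemma~\ref{lem:susp}, $0$ is inessential for $g$. By \eqref{eq:cone}, this means that $A_-$ is acyclic. By Alexander duality, so is $A_+$.

We claim that $\Sigma_0$ is simply connected. Take small $a,b>0$ with $|\psi|<b^2$ for $|\xi|<a$, and consider the manifold
\[M=\{g=0,\ |\xi|<a,\ |z_+|<b,\ |z_-|<2b\}\setminus\{0\}.\]
The conditions $z_+=0$ and $z_-=0$ define closed submanifolds of $M$ of codimension $3$. The complement of their union is homeomorphic to
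\[\big\{(\xi,\tau):|\xi|<a,\ \max\{0,-\psi(\xi)\}<\tau<b^2\big\}\times S^2\times S^2,\]
where $\tau=|z_+|^2$, and this space is simply connected. Hence $M$ is simply connected. By \eqref{eq:cone}, $M$ lies between two sets of the form $\Sigma_0\times(0,r')$. So $\Sigma_0$ is a homotopy retract of $M$, which proves the claim.

By van Kampen's theorem, $\pi_1(A_+)*\pi_1(A_-)=\pi_1(\Sigma)=1$. A compact, simply connected, acyclic smooth manifold of dimension at least $6$, with simply connected boundary, is diffeomorphic to a disk \cite[\S9, Prop.~A]{Mil1}. Hence $A_\pm$ are disks.

\emph{Conclusion.} For small $\varepsilon$, map the collar $\{|g_1|\le\varepsilon\}\cong\Sigma_0\times[-\varepsilon,\varepsilon]$ homeomorphically onto an equatorial band of the unit sphere $S^{N-1}$, so that the last coordinate equals $g_1$. Extend this by coning over the two complementary disks, to get a homeomorphism $h\colon\Sigma\to S^{N-1}$. The ratio $\mu=g_1/h_N$, taken to be $1$ on the collar, is continuous and positive. The map $(\theta,r')\mapsto r'\mu(\theta)h(\theta)$ is a homeomorphism onto a neighborhood of $0\in\R^N$, and it turns $g$ into the last coordinate.
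\end{proof}

\begin{prop}\label{prop:hilbert}
Let $H=\ell^2$. There is a homeomorphism $H\times H\to H\times\R$ whose second component is $Q(z)=|z_+|^2-|z_-|^2$.
\end{prop}

\begin{proof}
We use two theorems of Bessaga \cite{Bes}; see also \cite{AM}. There is a diffeomorphism $\kappa\colon H\to H\setminus0$ that is the identity outside the unit ball, and the unit sphere $\Sigma$ of $H$ is diffeomorphic to $H$. In particular, there is a diffeomorphism $\vartheta\colon\Sigma\times\Sigma\to\Sigma$.

Define $D_1\colon H^2\setminus0\to(H\setminus0)^2$ as follows. If $s=Q(z)>0$, replace $z_-$ with $\sqrt s\,\kappa(z_-/\sqrt s)$, and multiply $z_+$ by the positive factor that restores $Q=s$. If $s<0$, do the same with $z_+$ and $z_-$ exchanged and $|s|$ in place of $s$. If $s=0$, do nothing. This map is the identity near $\{Q=0\}\setminus0$, and it is a diffeomorphism. It preserves $Q$ and changes $|z|^2$ by a factor of at most $3$.

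Next, define a diffeomorphism $D_2\colon(H\setminus0)^2\to(H\setminus0)\times\R$ by
\[D_2(z)=(w,s)=\left(\sqrt{2|z_+||z_-|}\;\vartheta\Big(\frac{z_+}{|z_+|},\frac{z_-}{|z_-|}\Big),\,Q(z)\right).\]
It satisfies $|w|^4+s^2=|z|^4$.

Finally, let $D_3(w,s)=\big(\sqrt{|s|}\,\kappa(w/\sqrt{|s|}),s\big)$ for $s\ne0$, and $D_3(w,0)=(w,0)$. This is a diffeomorphism from $(H\times\R)\setminus0$ onto $(H\setminus0)\times\R$, and it changes $|w|^4+s^2$ by a factor of at most $2$.

The composition $D_3^{-1}D_2D_1$ is a diffeomorphism from $H^2\setminus0$ onto $(H\times\R)\setminus0$ with second component $Q$. Under it, $|w|^4+s^2$ is comparable to $|z|^4$, so it extends to a homeomorphism at the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The function $g=\psi+Q$ is topologically regular at $0$. In case (i) this is Proposition~\ref{prop:analytic}. In case (ii), Proposition~\ref{prop:hilbert} turns $g$ into $\psi(\xi)+s$, which can be taken as a coordinate in place of $s$. Let $\mathcal N\cong Z\times(-\varepsilon,\varepsilon)$ be a corresponding neighborhood, so small that $0$ is the only critical point of $g$ in it. Write $\zeta\colon\mathcal N\to Z$ for the first coordinate, and set
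\[\M=\big\{(\xi,z,v,y)\in\mathcal N\times\R^2:3v^2<\varepsilon/2,\ |f_0|<\varepsilon/2\big\}.\]
Since $f_0=g+(2+\tanh y)v^2$, the map $(\zeta,f_0,v,y)$ is a homeomorphism from $\M$ onto
\[Z\times(-\varepsilon/2,\varepsilon/2)\times\{3v^2<\varepsilon/2\}\times\R.\]
Let $\R$ act by translations in the last factor. This action is free and continuous. It preserves $f_0$ and $v$, hence every $f_\lambda=f_0+\lambda v$.

The critical set of $f_0$ is the $y$-axis, which is the orbit of the origin. The kernel of the Hessian is the $(\xi,y)$-space, and eliminating $(z,v)$ leaves $\psi(\xi)$. If $\lambda\ne0$, the equation $\partial_vf_\lambda=0$ forces $v\ne0$, and then $\partial_yf_\lambda=v^2/\cosh^2y\ne0$.
\end{proof}

\appendix
\section{Two lemmas on singular homology}\label{app}

The first lemma is a relative form of the fixed point transfer \cite{Dold}.

\begin{lem}\label{lem:transfer}
Let $P$ be a topological space, $P'\subset P$ an open set, and $B\subset\R^d$ the closed ball of radius $a$ about $0$. Let $\theta\colon B\times P\to\R^d$ be continuous, with $|\theta(t,x)-t|<a/2$. Let $O$ be an open neighborhood of $Z=\theta^{-1}(0)$, and put $O'=O\cap(B\times P')$. Then the projection induces a surjection $H_*(O,O')\to H_*(P,P')$.
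\end{lem}

\begin{proof}
Put $T=B\times P$, $T'=B\times P'$ and $B'=\{t\in B:|t|>a/2\}$. Let $e\in H^d(T,T\setminus Z)$ be the pull-back by $\theta$ of a generator of $H^d(\R^d,\R^d\setminus0)$. The linear homotopy from $\theta$ to $t$ has no zeros on $B'\times P$. So the restriction $e'$ of $e$ to $(T,B'\times P)$ is the pull-back of a generator of $H^d(B,B')$.

Let $[B]$ generate $H_d(B,B')$, and let $\xi\in H_j(P,P')$. By excision, the class $[B]\times\xi$ defines an element of
\[H_{d+j}\big(T,(T\setminus Z)\cup T'\big)\cong H_{d+j}\big(O,(O\setminus Z)\cup O'\big).\]
Its cap product with $e|_O$ is a class $\zeta\in H_j(O,O')$. All the subsets involved are open, so these products are defined. By naturality, the image of $\zeta$ in $H_j(T,T')$ is $e'\cap([B]\times\xi)$, which projects to $\pm\xi$.
\end{proof}

The second is a Mayer--Vietoris argument familiar from the theory of homologically locally connected spaces \cite{Wilder}.

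\begin{lem}\label{lem:wilder}
Let $F$ be a continuous function on a metric space, and let $C$ be a compact set of inessential points at level $c$. For every $j$ and every open $U\supset C$, there is an open set $W$, with $C\subset W\subset U$, such that $H_j(W,W^c)\to H_j(U,U^c)$ vanishes.
\end{lem}

\begin{proof}
Write $h_j(W)=H_j(W,W^c)$. We use induction on $j$, the case $j<0$ being trivial. Call a compact subset of $C$ \emph{small} if it has an open neighborhood $W\subset U$ for which $h_j(W)\to h_j(U)$ vanishes. Every point has a small compact neighborhood in $C$. So it suffices to show that the union of two small sets $C_1$ and $C_2$ is small.

Let $W_1$ and $W_2$ be the corresponding neighborhoods. By induction, $C_1\cap C_2$ has an open neighborhood $W_{12}\subset W_1\cap W_2$ for which $h_{j-1}(W_{12})\to h_{j-1}(W_1\cap W_2)$ vanishes. The compact sets $C_i\setminus W_{12}$ are disjoint, so there are open sets $W_i'$ with $C_i\subset W_i'\subset W_i$ and $W_1'\cap W_2'=W_{12}$. By naturality of the Mayer--Vietoris sequence, the image of $h_j(W_1'\cup W_2')$ in $h_j(W_1\cup W_2)$ comes from $h_j(W_1)\oplus h_j(W_2)$. It therefore vanishes in $h_j(U)$.
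\end{proof}

\end{document}
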